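\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\kp}{k_+}
\newcommand{\km}{k_-}
\newcommand{\eqdef}{\triangleq}

\title{Short Existence Proofs for Perfect Codes Correcting a Burst of
Limited-Magnitude Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wei and Schwartz established seven families of perfect lattice codes that
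correct one burst of limited-magnitude errors. We obtain all seven from three
short arguments. For $2$-bursts of $(1,0)$-limited-magnitude errors we
interleave two arithmetic progressions. This settles non-cyclic bursts with no
case analysis. After one cut-and-rejoin step it also settles cyclic bursts, for
every length $n\geq 3$, with no number theory and no computer search. The other
families come from a single geometric progression in a finite field. Letting it
change sign when it wraps around makes a second construction unnecessary, and
removes the extra congruence conditions on the field size.
\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{everal} storage media hold vectors of integers, and their
typical noise moves an entry only slightly. Examples are magnetic
recording~\cite{LevVin93}, flash memories~\cite{CasSchBohBru10}, and certain
forms of DNA storage~\cite{JaiFarSchBru20}. A
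\emph{$(\kp,\km)$-limited-magnitude error} adds to an entry an integer between
$-\km$ and $\kp$. Errors that all fall within $b$ consecutive positions form a
\emph{$b$-burst}.

For bursts of substitutions, optimum cyclic codes were shown to exist
in~\cite{AbdMcEOdlTil86} by means of character sums, and perfect
$2$-burst-correcting codes were built by Etzion over the binary~\cite{Etz01}
and ternary~\cite{Etz26} alphabets. Bursts of limited-magnitude errors were
first studied by Wei and Schwartz~\cite{WeiSch23}. More recently, Yuan et
al.~\cite{YuaCheFenGe26} gave a general framework which yields infinitely many
perfect codes for cyclic bursts of any length when $\kp+\km\leq 4$.

There are two error balls to consider. The ball of \emph{non-cyclic bursts},
$\cE(n,b,\kp,\km)$, consists of the vectors in $\{-\km,\dots,\kp\}^n$ that
vanish outside some $b$ consecutive positions. The ball of \emph{cyclic
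bursts}, $\cE^\circ(n,b,\kp,\km)$, is defined in the same way, with positions
read modulo $n$. A perfect lattice code is a lattice tiling of $\Z^n$ by the
relevant ball. The main result of~\cite{WeiSch23} consists of seven existence
theorems, which we collect in one statement.

\begin{theorem}[{\cite[Theorems 5, 6, 9, 14, 15, 16, 18]{WeiSch23}}]
\label{th:main}
Let $q$ denote a prime power. Each of the following balls lattice tiles $\Z^n$:
\begin{enumerate}
\item $\cE(n,2,1,0)$, for $n\geq 2$.
\item $\cE^\circ(n,2,1,0)$, for $4\leq n\equiv 1,4\pmod 6$, and for
$n=(q-1)/2$ with $q\geq 7$ odd.
\item Provided $q$ is sufficiently large,
\begin{itemize}
\item $\cE^\circ(n,2,1,1)$, for $n=(q-1)/6$ with $q\equiv 7\pmod{12}$ or
$q\equiv 13\pmod{24}$;
\item $\cE^\circ(n,3,1,0)$, for $n=(q-1)/4$ with $q\equiv 1\pmod 4$;
\item $\cE^\circ(n,3,1,1)$, for $n=(q-1)/18$ with $q\equiv 19\pmod{36}$.
\end{itemize}
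\end{enumerate}
\end{theorem}

The purpose of this paper is a simpler proof of Theorem~\ref{th:main}. Its
three parts are treated as follows:
\begin{enumerate}
\item
The proof of part~1 in~\cite{WeiSch23} has four cases. We choose the sequence
first and then define a group to fit it, which leaves a single case
(Theorem~\ref{th:noncyclic}).
\item
The proof of part~2 in~\cite{WeiSch23} uses two constructions of period six, a
finite-field construction, a theorem on primitive values of quadratic
polynomials~\cite{BooCohSutTru19}, and a computer search. We replace all of
these by one elementary construction, and obtain every $n\geq 3$
(Theorem~\ref{th:cyclic}).
\item
For part~3 we keep the character-sum strategy
of~\cite{AbdMcEOdlTil86,WeiSch23}. However, one construction now does the work
of two, the estimate is shorter, and the polynomials to be examined have degree
at most $2$ rather than $36$. We obtain every large prime power $q$ for which
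$n$ is an integer (Theorem~\ref{th:field}).
\end{enumerate}
The only outside results we use are Weil's bound and the standard growth
estimates for Euler's function and the divisor function, and these are needed
only in part~3.

Section~\ref{sec:prelim} fixes notation and recalls how tilings arise from
groups. Parts~1 and~2 are proved in Section~\ref{sec:zigzag}, and part~3 in
Section~\ref{sec:field}. Section~\ref{sec:discussion} compares the resulting
codes with the earlier ones.

\section{Preliminaries}
\label{sec:prelim}

We write $[a,b]$ for the set of integers from $a$ to $b$, $\Z_m$ for the
integers modulo $m$, and $\F_q$ for the field with $q$ elements. A finite set
$\cS\subseteq\Z^n$ \emph{lattice tiles} $\Z^n$ if there is a subgroup
$\Lambda\subseteq\Z^n$ such that each $\vx\in\Z^n$ satisfies
$\vx-\ve\in\Lambda$ for exactly one $\ve\in\cS$. When $\cS$ is an error ball,
$\Lambda$ is the perfect code.

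\subsection{Group Splitting}

Given an Abelian group $G$, a sequence $\vs\in G^n$, and $\vx\in\Z^n$, put
$\vx\cdot\vs\eqdef\sum_i x_is_i$. We use the standard passage from group
splittings to tilings (see, e.g.,~\cite{BuzEtz13}) in the following form.

\begin{lemma}
\label{lem:split}
Let $G$ be a finite Abelian group, $\vs\in G^n$, and $\cS\subseteq\Z^n$ with
$|\cS|\leq|G|$. If $\{\ve\cdot\vs \mid \ve\in\cS\}=G$, then $\cS$ lattice tiles
$\Z^n$.
\end{lemma}

\begin{IEEEproof}
By counting, $\ve\mapsto\ve\cdot\vs$ is a bijection from $\cS$ to $G$. Let
$\Lambda\eqdef\{\vx\in\Z^n \mid \vx\cdot\vs=0\}$. Then $\vx-\ve\in\Lambda$ if
and only if $\ve\cdot\vs=\vx\cdot\vs$, and this holds for exactly one
$\ve\in\cS$.
\end{IEEEproof}

\section{Perfect Codes for $2$-Bursts of $(1,0)$-Limited-Magnitude Errors}
\label{sec:zigzag}

Here a non-zero error is a unit vector or the sum of two adjacent unit vectors.
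Hence $|\cE(n,2,1,0)|=2n$, and $|\cE^\circ(n,2,1,0)|=2n+1$ for $n\geq3$. By
Lemma~\ref{lem:split}, we need a sequence of length $n$, in a group of the
corresponding order, whose terms and adjacent sums cover all the non-zero
elements. For cyclic bursts, the last and first terms also count as adjacent.

Call $(z_1,\dots,z_n)$ a \emph{zigzag with step $g$} if $z_{i+2}=z_i+g$ for all
$i\in[1,n-2]$. A zigzag is determined by $z_1$, $z_2$ and $g$, and its adjacent
sums form an arithmetic progression:
\begin{equation}
\label{eq:zigzag}
z_i+z_{i+1}=z_1+z_2+(i-1)g, \qquad i\in[1,n-1].
\end{equation}
Such sequences are familiar from the harmonious labelings of Graham and
Sloane~\cite{GraSlo80}. They also appear, inside $\Z_{2n}$, in three of the
four cases of~\cite[Theorem~5]{WeiSch23}. No cases are needed once the group is
allowed to be non-cyclic.

\begin{theorem}
\label{th:noncyclic}
For every $n\geq 2$, the ball $\cE(n,2,1,0)$ lattice tiles $\Z^n$.
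\end{theorem}

\begin{IEEEproof}
Let $m\eqdef\lceil n/2\rceil$ and $G\eqdef\Z^2/\langle(n,0),(m-1,2)\rangle$, a
group of order $2n$. The images $g$ and $t$ of $(1,0)$ and $(0,1)$ satisfy
$ng=0$ and $2t+mg=g$. Thus every element of $G$ is $ig$ or $t+ig$ for some
$i\in[0,n-1]$. Take the zigzag of length $n$
\[
\vs\eqdef(t,\ t+mg,\ t+g,\ t+(m+1)g,\ t+2g,\ \dots).
\]
Its terms are the elements $t+ig$, $i\in[0,n-1]$. By~\eqref{eq:zigzag}, its
adjacent sums are $g,2g,\dots,(n-1)g$. Lemma~\ref{lem:split} now applies.
\end{IEEEproof}

For cyclic bursts we start from a zigzag in which one adjacent sum is zero. We
cut out the two terms responsible, and use the new terms $1$ and $-1$ to join
the two remaining pieces into a cycle.

\begin{theorem}
\label{th:cyclic}
For every $n\geq 3$, the ball $\cE^\circ(n,2,1,0)$ lattice tiles $\Z^n$.
\end{theorem}

\begin{IEEEproof}
We work in $\Z_{2n+1}$. For $n=3$ take $(1,2,4)$, with adjacent sums $3,6,5$.
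For $n=5$ take $(1,5,3,4,9)$, with adjacent sums $6,8,7,2,10$. For any other
$n$, let $(z_1,\dots,z_n)$ be the zigzag with step $1$ described below, where
the sums are computed by~\eqref{eq:zigzag} and reduced modulo $2n+1$.
\[
\begin{array}{cc|ccccc}
n & (z_1,z_2) & \text{adjacent sums} & z_1-1 & z_1,z_3,\dots & z_2,z_4,\dots
& z_n+1\\ \hline
2m & (m+1,2m+1) & [1-m,m-1] & m & [m+1,2m] & [2m+1,3m] & 3m+1\\
2m+1 & (m,2m+2) & [-m-1,m-2] & m-1 & [m,2m] & [2m+2,3m+1] & 2m+1
\end{array}
\]
In each row, the five entries on the right partition a set of $2n+1$
consecutive integers. So the terms and adjacent sums of the zigzag, together
with $z_1-1$ and $z_n+1$, list every element of $\Z_{2n+1}$ once.

Since $n\neq 3,5$, the adjacent sums include $-1,0,1$. Hence, for some
$j\in[2,n-2]$,
\[
z_{j-1}+z_j=-1,\qquad z_j+z_{j+1}=0,\qquad z_{j+1}+z_{j+2}=1.
\]
Define the cyclic sequence of length $n$
\[
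\vs\eqdef(z_1,z_2,\dots,z_{j-1},\ 1,\ z_n,z_{n-1},\dots,z_{j+2},\ -1).
\]
In passing from the zigzag to $\vs$ we lose only the sums $-1,0,1$ and the
terms $z_j,z_{j+1}$. We gain the terms $1$ and $-1$, as well as the four sums
\[
z_{j-1}+1=z_{j+1},\qquad z_{j+2}-1=z_j,\qquad z_n+1,\qquad z_1-1.
\]
Therefore the terms and adjacent sums of $\vs$ cover every non-zero element,
and Lemma~\ref{lem:split} applies.
\end{IEEEproof}

For example, when $n=8$ the zigzag in $\Z_{17}$ is $(5,9,6,10,7,11,8,12)$, and
$10+7=0$. We get $\vs=(5,9,6,1,12,8,11,16)$, with adjacent sums
$14,15,7,13,3,2,10,4$.

\section{Perfect Codes for Cyclic $\leq 3$-Bursts from Finite Fields}
\label{sec:field}

In this section $\kp=1$, $\km\in\{0,1\}$, and $b\geq2$. Set
\[
h\eqdef(\km+2)^{b-1},\qquad e\eqdef(\km+1)h,
\]
and let $q=en+1$ be a prime power with $n\geq b$. Fix any primitive element of
$\F_q$, and let $\log\colon\F_q^*\to\Z_h$ be the discrete logarithm to that
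base, reduced modulo $h$. Writing $\log y$ always includes the assertion that
$y\neq0$. The kernel $H$ of $\log$ is the group of non-zero $h$th powers, which
is cyclic of order $N\eqdef(q-1)/h=(\km+1)n$. The bursts that begin with $1$
correspond to the $h$ polynomials in
\[
\cF\eqdef\{1+c_1x+\dots+c_{b-1}x^{b-1} \mid c_1,\dots,c_{b-1}\in[-\km,1]\}.
\]

The construction in~\cite[Proposition~7]{WeiSch23} uses the powers of an
element of order $n$. When $\km=1$ we use an element of order $2n$ instead, as
in Berlekamp's negacyclic codes for the Lee metric~\cite[Chapter~9]{Ber68}.

\begin{proposition}
\label{prop:field}
If $H$ has a generator $\beta$ with $\{\log f(\beta)\mid f\in\cF\}=\Z_h$, then
$\cE^\circ(n,b,1,\km)$ lattice tiles $\Z^n$.
\end{proposition}

\begin{IEEEproof}
We apply Lemma~\ref{lem:split} to the additive group of $\F_q$ with
$\vs\eqdef(1,\beta,\dots,\beta^{n-1})$. A non-zero burst is specified by a
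starting position, a non-zero value there, and the next $b-1$ entries. So the
ball has at most $1+n(\km+1)h=q$ elements.

By assumption, the values $f(\beta)$ meet every coset of
$H=\langle\beta\rangle$. Thus each $y\in\F_q^*$ can be written as
\[
y=\beta^if(\beta)=\beta^i+c_1\beta^{i+1}+\dots+c_{b-1}\beta^{i+b-1}
\]
with $f\in\cF$. Now reduce the exponents modulo $n$; they remain distinct since
$n\geq b$. If $\km=0$, then $\beta^n=1$ and the coefficients are unchanged. If
$\km=1$, then $\beta^n=-1$, so the coefficients may change sign but stay in
$[-1,1]$. In both cases $y=\ve\cdot\vs$ for some $\ve\in\cE^\circ(n,b,1,\km)$.
\end{IEEEproof}

To find $\beta$ we use Weil's bound. As usual, $\chi(0)=0$, and roots are taken
in an algebraic closure of $\F_q$.

\begin{lemma}[{\cite[Theorem~5.41]{LidNie97}}]
\label{lem:weil}
Let $\chi$ be a multiplicative character of $\F_q$ of order $h>1$. If
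$P\in\F_q[x]$ has $r$ distinct roots and is not a constant multiple of an $h$th
power, then $\bigl|\sum_{x\in\F_q}\chi(P(x))\bigr|\leq(r-1)\sqrt q$.
\end{lemma}

In particular, the sum over $\F_q^*$ has absolute value at most $r\sqrt q$. The
next lemma is a version of the counting argument
of~\cite{AbdMcEOdlTil86,WeiSch23}. It becomes shorter because the base of the
logarithm is fixed, and we sieve for $\beta$ itself.

\begin{lemma}
\label{lem:prescribe}
Fix $h$ and $D$, and let $q\equiv1\pmod h$ be sufficiently large. Let
$f_1,\dots,f_M\in\F_q[x]$ be pairwise coprime, with degrees summing to at most
$D$. Suppose each $f_i$ has a non-zero root whose multiplicity is coprime to
$h$. Then for any $\ell_1,\dots,\ell_M\in\Z_h$, some generator $\beta$ of $H$
satisfies $\log f_i(\beta)=\ell_i$ for all $i$.
\end{lemma}

\begin{IEEEproof}
Let $\phi$, $\mu$ and $\tau$ denote Euler's function, the M\"obius function,
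and the number of divisors. Let $B$ be the set of the $\phi(N)$ generators of
$H$, and let $T$ count those with the required property. Put
$\chi(y)\eqdef\omega^{\log y}$, where $\omega$ is a primitive complex $h$th
root of unity. The sum $\sum_{j=1}^h\omega^{-j\ell}\chi(y^j)$ is $h$ if
$\log y=\ell$, and is $0$ for all other $y\in\F_q$. Multiplying $M$ such sums
gives
\[
h^MT=\sum_{\vj\in[1,h]^M}\omega^{-\sum_i j_i\ell_i}
\sum_{\beta\in B}\chi(P_\vj(\beta)),
\qquad\text{where } P_\vj\eqdef\prod_{i=1}^M f_i^{j_i}.
\]
Each $P_\vj$ has at most $D$ distinct roots, so the term $\vj=(h,\dots,h)$ is
at least $\phi(N)-D$.

Consider any other $\vj$. For $d\mid N$, the map $x\mapsto x^{hd}$ sends
$\F_q^*$ onto the subgroup of index $d$ in $H$, and is $hd$-to-one.
Inclusion--exclusion over these subgroups gives
\[
\sum_{\beta\in B}\chi(P_\vj(\beta))
=\sum_{d\mid N}\frac{\mu(d)}{hd}\sum_{x\in\F_q^*}\chi(P_\vj(x^{hd})).
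\]
Since some $j_i<h$, the polynomial $P_\vj$ has a non-zero root whose
multiplicity is not divisible by $h$. So does $P_\vj(x^{hd})$, because $hd$
divides $q-1$ and is therefore coprime to $q$. As $P_\vj(x^{hd})$ has at most
$hdD$ distinct roots, Lemma~\ref{lem:weil} bounds the contribution of each $d$
by $D\sqrt q$. Using $M\leq D$, we conclude that
\[
h^MT\geq\phi(N)-D-h^DD\,\tau(N)\sqrt q.
\]
This is positive for large $q$, since $N=(q-1)/h$, $\tau(N)=N^{o(1)}$ and
$\phi(N)=N^{1-o(1)}$ \cite[Theorems~315 and~327]{HarWri08}.
\end{IEEEproof}

It remains to choose the logarithms. The values below are taken
from~\cite{WeiSch23}, where the special role of characteristics $3$ and $5$ was
also noticed.

\begin{theorem}
\label{th:field}
Let $(b,\kp,\km)$ be $(2,1,1)$, $(3,1,0)$ or $(3,1,1)$, so that $e$ is $6$, $4$
or $18$, respectively. For every sufficiently large prime power
$q\equiv1\pmod e$, the ball $\cE^\circ(n,b,\kp,\km)$ with $n=(q-1)/e$ lattice
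tiles $\Z^n$.
\end{theorem}

\begin{IEEEproof}
Since $\log 1=0$, by Proposition~\ref{prop:field} it suffices to give the
non-constant members of $\cF$ the logarithms $1,\dots,h-1$ at some generator
$\beta$ of $H$. We do so by Lemma~\ref{lem:prescribe}. All the roots involved
are non-zero, and the characteristic $p$ of $\F_q$ does not divide $e$.

\textbf{Case 1:} $(2,1,1)$, with $h=3$. Assign $1$ and $2$ to the coprime
polynomials $1+x$ and $1-x$.

\textbf{Case 2:} $(3,1,0)$, with $h=4$. Assign $1,2,3$ to $1+x$, $1+x+x^2$,
$1+x^2$. These are pairwise coprime, since the two quadratics differ by $x$ and
do not vanish at $-1$. Their roots are simple unless $p=3$. If $p=3$, then
$1+x+x^2=(1-x)^2$, and in its place we use $1-x$ with the value $1$.

\textbf{Case 3:} $(3,1,1)$, with $h=9$ and $p\geq5$. Make the following
assignment, which forces $\log(1-\beta^2)=1+2=3$.
\[
\begin{array}{c|cc|cc|cc|c}
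f & 1+x & 1-x & 1+x+x^2 & 1-x+x^2 & 1+x-x^2 & 1-x-x^2 & 1+x^2\\ \hline
\log f(\beta) & 1 & 2 & 5 & 7 & 4 & 8 & 6\\
(\rho+\rho^{-1})^2 & 4 & 4 & 1 & 1 & 5 & 5 & 0
\end{array}
\]
In the last row $\rho$ is any root of $f$. Every multiplicity is $1$ or $2$,
hence coprime to $9$. Two polynomials in the same block differ by $2x$, so they
have no common root. By the last row, polynomials in different blocks have no
common root either, unless $p=5$ and one of them is $1+x^2$. If $p=5$, we leave
$1+x^2$ out when applying Lemma~\ref{lem:prescribe}. In that characteristic
$(1+x^2)^2=(1+x-x^2)(1-x-x^2)$, so $2\log(1+\beta^2)=4+8$ in $\Z_9$, and
$\log(1+\beta^2)=6$ holds automatically.
\end{IEEEproof}

Theorems~\ref{th:noncyclic}, \ref{th:cyclic} and~\ref{th:field} contain
parts~1, 2 and~3 of Theorem~\ref{th:main}, respectively, so its proof is
complete.

\section{Discussion}
\label{sec:discussion}

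Table~\ref{tab:summary} sets the ranges proved here against those
of~\cite{WeiSch23}. Three of the five are larger. In particular, the class
$q\equiv1\pmod{24}$, which was left undecided there for $\cE^\circ(n,2,1,1)$,
needs no separate treatment.

\begin{table}[ht]
\centering
\caption{Ranges in which perfect codes are obtained ($q$ is a prime power,
sufficiently large in the last three rows)}
\label{tab:summary}
{\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline\hline
Ball & Range in~\cite{WeiSch23} & Range here & Source\\
\hline
$\cE(n,2,1,0)$ & $n\geq2$ & $n\geq2$ & Theorem~\ref{th:noncyclic}\\
$\cE^\circ(n,2,1,0)$ & $4\leq n\equiv1\pmod 3$, or $2n+1=q\geq7$ & $n\geq3$
& Theorem~\ref{th:cyclic}\\
$\cE^\circ(n,2,1,1)$ & $6n+1=q$ and $4\nmid n$ & $6n+1=q$
& Theorem~\ref{th:field}\\
$\cE^\circ(n,3,1,0)$ & $4n+1=q$ & $4n+1=q$ & Theorem~\ref{th:field}\\
$\cE^\circ(n,3,1,1)$ & $18n+1=q$ and $2\nmid n$ & $18n+1=q$
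& Theorem~\ref{th:field}\\
\hline\hline
\end{tabular}}
\end{table}

The results of~\cite{YuaCheFenGe26} go further in $b$, $\kp$ and $\km$, and are
stated as the existence of infinite families. We have compared our work only
with those statements and not with their proofs, and we claim no priority
over~\cite{YuaCheFenGe26} for the devices of Section~\ref{sec:field}.

\subsection{Structure of the Codes}

The codes from~\cite[Proposition~7]{WeiSch23} are invariant under cyclic
shifts. So are those from Proposition~\ref{prop:field} when $\km=0$. This
includes the parameters $(2,1,0)$ for large odd $q$, by assigning the value $1$
to $1+x$. When $\km=1$, the earlier proposition is applied only with $n$ odd,
and there we may replace $\beta$ by $-\beta$ in $\vs$. This changes the sign of
every other coordinate, which preserves the ball, and the new code is shift
invariant because $(-\beta)^n=1$.

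Two by-products of the earlier proofs, neither of which is part of
Theorem~\ref{th:main}, are not recovered. We do not obtain shift-invariant
codes with parameters $(2,1,0)$ for small $q$. Also, the group in
Theorem~\ref{th:noncyclic} is not cyclic when $n\equiv2\pmod4$. This is exactly
the case in which~\cite{WeiSch23} needs a three-piece sequence to stay inside
$\Z_{2n}$.

\subsection{Other Lengths}

Proposition~\ref{prop:field} can succeed in small fields where the earlier
constructions fail. For $(2,1,1)$ and $q=37$, take $\beta=2^3$. Then
$1+\beta=2^{16}$ and $1-\beta=2^{14}$, so $\vs=(1,8,-10,-6,-11,-14)$ gives a
tiling. Up to signs, this is the sequence of length $6$ found by computer
in~\cite{WeiSch23}. We do not know whether the three balls of
Theorem~\ref{th:field} admit an elementary construction like that of
Theorem~\ref{th:cyclic}, which might remove the requirement that $en+1$ be a
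prime power.

\begin{thebibliography}{99}

\bibitem{AbdMcEOdlTil86}
K.~A.~S. Abdel-Ghaffar, R.~J. McEliece, A.~M. Odlyzko, and H.~C.~A. van
Tilborg, ``On the existence of optimum cyclic burst-correcting codes,''
\emph{IEEE Trans. Inf. Theory}, vol.~32, no.~6, pp.~768--775, 1986.

\bibitem{Ber68}
E.~R. Berlekamp, \emph{Algebraic Coding Theory}. McGraw-Hill, 1968.

\bibitem{BooCohSutTru19}
A.~R. Booker, S.~D. Cohen, N.~Sutherland, and T.~Trudgian, ``Primitive values
of quadratic polynomials in a finite field,'' \emph{Math. Comp.}, vol.~88,
pp.~1903--1912, 2019.

\bibitem{BuzEtz13}
S.~Buzaglo and T.~Etzion, ``Tilings with $n$-dimensional chairs and their
applications to asymmetric codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59,
no.~3, pp.~1573--1582, 2013.

\bibitem{CasSchBohBru10}
Y.~Cassuto, M.~Schwartz, V.~Bohossian, and J.~Bruck, ``Codes for asymmetric
limited-magnitude errors with application to multilevel flash memories,''
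\emph{IEEE Trans. Inf. Theory}, vol.~56, no.~4, pp.~1582--1595, 2010.

\bibitem{Etz01}
T.~Etzion, ``Constructions for perfect 2-burst-correcting codes,'' \emph{IEEE
Trans. Inf. Theory}, vol.~47, no.~6, pp.~2553--2555, 2001.

\bibitem{Etz26}
T.~Etzion, ``Ternary perfect 2-burst-correcting codes,'' arXiv:2611.31328,
2026.

\bibitem{GraSlo80}
R.~L. Graham and N.~J.~A. Sloane, ``On additive bases and harmonious graphs,''
\emph{SIAM J. Algebraic Discrete Methods}, vol.~1, pp.~382--404, 1980.

\bibitem{HarWri08}
G.~H. Hardy and E.~M. Wright, \emph{An Introduction to the Theory of Numbers},
6th~ed. Oxford University Press, 2008.

\bibitem{JaiFarSchBru20}
S.~Jain, F.~Farnoud, M.~Schwartz, and J.~Bruck, ``Coding for optimized writing
rate in DNA storage,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2020.

\bibitem{LevVin93}
V.~I. Levenshtein and A.~J.~H. Vinck, ``Perfect $(d,k)$-codes capable of
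correcting single peak-shifts,'' \emph{IEEE Trans. Inf. Theory}, vol.~39,
no.~2, pp.~656--662, 1993.

\bibitem{LidNie97}
R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd~ed. Cambridge University
Press, 1997.

\bibitem{WeiSch23}
H.~Wei and M.~Schwartz, ``Perfect codes correcting a single burst of
limited-magnitude errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~2,
pp.~951--962, 2023. Statements and numbering are quoted from the January 2022
preprint, arXiv:2201.01558.

\bibitem{YuaCheFenGe26}
Z.~Yuan, T.~Chen, R.~Feng, and G.~Ge, ``New results on limited magnitude error
correcting codes,'' arXiv:2607.05026, 2026.

\end{thebibliography}

\end{document}
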